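\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\pf}{\noindent {\bf Proof:}\quad }

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An optimal polynomial bound for the weight spaces of unitary vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

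\begin{abstract}
We prove that there is an absolute constant $K$ such that every strongly local unitary vertex operator algebra of central charge $c$ satisfies $\dim V_n\le (K(1+c/n))^{2n}$ for all $n\ge 1$. This covers all unitary strongly rational vertex operator algebras. For $n\le c$, code vertex operator algebras attain the bound up to the value of $K$. We deduce that the character of a unitary strongly rational vertex operator algebra is dominated by that of $O(c)$ free fermions, and we bound Griess algebras and their sets of Ising vectors polynomially in $c$.
\end{abstract}

\section{Introduction}

Lam, Sakuma and Yamauchi \cite{LSY} classified the Ising vectors of code vertex operator algebras, of the algebras $V_{\sqrt2R}^+$ attached to root lattices $R$, and of certain commutant subalgebras $M_R\subset V_{\sqrt2R}^+$. In these families the dimension of the Griess algebra and the number of Ising vectors are bounded by polynomials in the central charge. For instance, $(M_R)_2$ has a basis indexed by the positive roots of $R$. The reason is combinatorial. A code of given length has only polynomially many words of a given weight, and a root system of given rank has only quadratically many roots. Regev and Stephens-Davidowitz \cite{RS} proved a corresponding statement for all integral lattices: in rank $r$ there are at most $2\binom{r+2k-2}{2k-1}$ vectors of squared norm $k$.

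A general vertex operator algebra comes with neither a code nor a lattice, so none of these arguments applies to it. It is natural to ask whether the phenomenon persists: how large can the weight space $V_n$ of a unitary vertex operator algebra of central charge $c$ be? Zhu's theorem \cite{Z} describes the growth of $\dim V_n$ as $n\to\infty$ for a fixed strongly rational $V$. Henriques and Tener \cite{HT} recently proved that the character of every conformal net converges. The question above concerns the opposite range, where $n$ is small compared with $c$. There a bound of Cardy's form $\exp(O(\sqrt{cn}))$ is far from polynomial. As far as we know, no general bound polynomial in $c$ was available, even for $n=2$.

In this article we answer the question up to a constant factor per unit of weight. Theorem \ref{thm:main} states that
\begin{equation}\label{eq:main}
  \dim V_n\le \Big(K\Big(1+\frac cn\Big)\Big)^{2n}\qquad (n\ge 1),
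\end{equation}
where $K$ is an absolute constant. It holds for every conformal net, and hence for every unitary vertex operator algebra which is strongly local in the sense of \cite{CKLW}. By \cite{OA}, all unitary strongly rational vertex operator algebras are of this kind. The code vertex operator algebra of the even weight code has $\dim V_n\ge (c/n)^{2n}$ for $n\le c$, so the exponent in \eqref{eq:main} cannot be lowered. In the strongly rational case we also obtain
$$
  \tr_V\, q^{L_0}\le \prod_{j\ge1}(1+q^{j-1/2})^{K'c}\qquad (0<q<1)
$$
with another absolute constant $K'$ (Theorem \ref{thm:char}). Thus free fermions, out of which code vertex operator algebras are built, have the largest character up to a constant factor in the central charge. In particular a Griess algebra has dimension $O(c^4)$ (Corollary \ref{cor:ising}).

We now outline the proof. Restrict the vacuum state to two antipodal arcs of length about $\delta$. The Taylor coefficients of this state in $\delta$ are vectors of squared norm $\dim V_n$. We show that the state is comparable to the product state, with a loss of only $e^{O(1+c\delta^2)}$. One factor $\delta$ comes from a replication lemma: an event which occurs on one pair of arcs can be made to occur on about $1/\delta$ disjoint pairs at once. The other comes from an energy inequality: an event which is rare in the product state and is localized at scale $\delta$ costs energy of order $1/\delta$, and these costs add over disjoint arcs. Taking $\delta^2$ of order $n/(n+c)$ gives \eqref{eq:main}.

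The energy inequality has the shape of the linear lower bounds of constructive field theory, which are dual to logarithmic Sobolev inequalities \cite{G}. Its one-interval case is a bound of Bekenstein type. Such bounds were proved by Longo \cite{Lo} for localized states and by Hollands and Longo \cite{HL} for approximately localized ones, and we follow them in comparing modular operators. Lemma \ref{lem:cool} was suggested by the convexity theorem of Ceyhan and Faulkner \cite{CF}, although we prove it directly. The central charge enters only through the inequality of Fewster and Hollands \cite{FH}.

The paper is arranged as follows. Section 2 collects the results on conformal nets and perturbed states that we quote. Section 3 proves the energy inequality and a quantitative form of the Reeh--Schlieder theorem. Section 4 treats the state on two antipodal arcs, and Section 5 proves \eqref{eq:main}. Section 6 discusses optimality and gives the applications.

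\subsection{Notation}

A unitary vertex operator algebra (VOA) is always simple, so that $V=\oplus_{n\ge0}V_n$ and $V_0=\C\Om$. It is \emph{strongly rational} if it is also rational and $C_2$-cofinite. Inner products are linear in the second variable. The letter $\w$ denotes the vacuum state $\la\Om,\cdot\,\Om\ra$, not the Virasoro vector. Inequalities between unbounded operators are inequalities of quadratic forms. The symbols $K,K',C,C_i,\kappa,r_0$ denote positive absolute constants.

We identify $e^{i\theta}\in S^1\setminus\{-1\}$ with $\tan(\theta/2)\in\R$. Put $I_t=\{e^{i\theta}: |\theta|<t\}$. Then $I_{\pi/2}$ corresponds to the interval $(-1,1)$.

\section{Conformal nets and perturbed states}

We fix our conventions and state the known results that will be used.

\subsection{Nets}

Let $\B$ be a local M\"obius covariant net of von Neumann algebras on $S^1$. It acts on $\Hi=\oplus_{k\ge0}\Hi_k$, where $\Hi_k$ is the $k$-eigenspace of $L_0$ and $\Hi_0=\C\Om$. The Reeh--Schlieder theorem, Haag duality and the Bisognano--Wichmann theorem hold for $\B$ (cf.\ \cite{GF,CKLW}). We write $\alpha_s=\mathrm{Ad}\,e^{isL_0}$ for the rotations and $\tau_s=\mathrm{Ad}\,e^{isP}$ for the translations of $\R$. Here $P=L_0+\frac12(L_1+L_{-1})\ge0$.

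Put $\M_b=\B((-\infty,b))$, and let $\Delta_b$, $J_b$ be its modular objects with respect to $\Om$. The modular group $\sigma_t=\mathrm{Ad}\,\Delta_b^{it}$ is the dilation about $b$ by the factor $e^{2\pi t}$. Therefore
\begin{equation}\label{eq:borchers}
  \Delta_b^{it}P\Delta_b^{-it}=e^{2\pi t}P,\qquad J_bPJ_b=P,\qquad
  \log\Delta_a-\log\Delta_b=2\pi(b-a)P,
\end{equation}
where the last equality holds on smooth vectors. The operators $\Delta_b^{it}$ tend weakly to the projection onto $\C\Om$ as $t\to\infty$. Hence
\begin{equation}\label{eq:mix}
  \sigma_t(y)\to\w(y)1\quad\text{$\sigma$-weakly, for }y\in\M_b .
\end{equation}

Put $\M=\B(I_{\pi/2})$, with modular objects $\Delta$ and $J$. Then $J$ commutes with $L_0$, and $\log\Delta=\pm\pi(L_1+L_{-1})$. Define the contraction $\Theta:\M\to\Hi$ by $\Theta x=\Delta^{1/4}x\Om$. For $0<r\le1$ let $\gamma_r$ be the endomorphism of $\M$ induced by the dilation of $\R$ by the factor $r$. The Schroer--Wiesbrock identity, proved in \cite{BDL}, says that
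\begin{equation}\label{eq:bdl}
  \Theta\gamma_r(x)=r^{L_0}\Theta x\qquad(x\in\M).
\end{equation}

A \emph{conformal net} $\A$ is such a net which is also diffeomorphism covariant. It has a central charge $c$ and a stress-energy tensor $T(f)$, defined for smooth real functions $f$ of $\theta$. We have $T(1)=L_0$ and $T(1+\cos\theta)=P$. The operator $T(f)$ is essentially self-adjoint on smooth vectors, and it is affiliated with $\A(I)$ if $f$ is supported in $I$. If a diffeomorphism $\gamma$ is the identity on $I$, then $U(\gamma)$ commutes with $\A(I)$. For any $\gamma$, the operators $U(\gamma)T(f)U(\gamma)^*$ and $T(\gamma_*f)$ differ by a scalar, where $f$ is regarded as a vector field.

For $f\ge0$ one has $T(f)\ge-\frac{c}{12\pi}\int_0^{2\pi}((\sqrt f)')^2\,d\theta$ (\cite{FH}, see also \cite{MTW}). Since $(f')^2\le 2\|f''\|_\infty f$, this gives
\begin{equation}\label{eq:qei}
  T(f)\ge -\tfrac{c}{12}\|f''\|_\infty\qquad (f\ge0).
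\end{equation}
Every conformal net is split \cite{MTW}. That is, if $I$ and $I^\circ$ have disjoint closures, then $x\otimes y\mapsto xy$ extends to a normal isomorphism $\A(I)\bar\otimes\A(I^\circ)\to\A(I)\vee\A(I^\circ)$. The spaces $\Hi_k$ of a conformal net are finite dimensional \cite[Theorem B]{HT}.

A strongly local unitary VOA $V$ generates a conformal net with the same central charge and with $\Hi_n=V_n$ \cite[Theorem 6.8]{CKLW}. Lattice VOAs, the moonshine VOA and unitary subalgebras of strongly local VOAs are strongly local \cite{CKLW}. The main theorem of \cite{OA} states that every unitary strongly rational VOA is strongly local and that its simple modules are unitarizable.

\subsection{Perturbed states}\label{sec:araki}

Let $k\in\M_b$ be self-adjoint. Set
$$
  \Phi_k=e^{(\log\Delta_b+k)/2}\Om,\qquad F_b(k)=\log\|\Phi_k\|^2,
$$
and let $\varphi_k$ be the vector state of $\Phi_k/\|\Phi_k\|$ on $\M_b$. We use the following facts from Araki's perturbation theory (see \cite{Ar,DJP} and \cite[Chapter 12]{OP}).

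\medskip\noindent
(A1) The state $\varphi_k$ is invariant under the group $\sigma^k_t=\mathrm{Ad}\,e^{it(\log\Delta_b+k)}$ on $\M_b$. Moreover $J_b\Phi_k=\Phi_k$ and $(\log\Delta_b+k-J_bkJ_b)\Phi_k=0$.

\smallskip\noindent
(A2) The relative modular operator of $\Phi_k$ and $\Om$ is $e^{\log\Delta_b+k}$. Thus $\|e^{(\log\Delta_b+k)/2}y\Om\|=\|y^*\Phi_k\|$ for $y\in\M_b$.

\smallskip\noindent
(A3) The maps $k\mapsto\varphi_k$ and $F_b$ are real analytic in norm. The derivative of $F_b$ at $k$ is $\varphi_k$.

\smallskip\noindent
(A4) We have $F_b(k)\le\log\w(e^k)$ and $F_b(k)=\sup_\psi\{\psi(k)-S(\psi\|\w)\}$, where $\psi$ runs over the normal states of $\M_b$ and $S$ is the relative entropy. In particular $F_b$ is $\sigma$-weakly lower semicontinuous, and $F_{b'}(k)\le F_b(k)$ for $b'\ge b$.

\medskip
We also need Alberti's formula \cite{Al}. For a von Neumann algebra $\mathcal N$ and vectors $\xi,\eta$,
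\begin{equation}\label{eq:alberti}
  \max_{x\in\mathcal N',\ \|x\|\le1}|\la\xi,x\eta\ra|^2
  =\inf_{h=h^*\in\mathcal N}\la\xi,e^{-h}\xi\ra\la\eta,e^h\eta\ra .
\end{equation}

\section{Local observables and energy}

In this section $\B$ is any local M\"obius covariant net. We bound sums of local observables by the energy, with constants which do not depend on $\B$.

\subsection{Additivity of the free energy}

\begin{lem}\label{lem:add}
Let $a<b$, and let $h\in\M_a$ and $k\in\B((a,b))$ be self-adjoint. Form the perturbed states on $\M_b$. Then $\varphi_{h+k}=\varphi_h$ on $\M_a$, and
$$
  F_b(h+k)=F_b(h)+F_b(k).
$$
\end{lem}

\pf
For $t\ge0$ the algebras $\sigma_t(\M_a)$ decrease, and $\sigma_t(k)$ commutes with $\sigma_t(\M_a)$. For $y\in\M_a$ and $\lambda\in\R$, the Dyson series of $\sigma_t^{\lambda h+k}(y)$ consists of integrals of
$$
  [\sigma_{t_n}(\lambda h+k),[\,\cdots[\sigma_{t_1}(\lambda h+k),\sigma_t(y)]\cdots]],
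  \qquad 0\le t_n\le\dots\le t_1\le t .
$$
Working from the inside outwards, we see that $k$ never contributes. Hence $\sigma^{\lambda h+k}_t$ and $\sigma_t^{\lambda h}$ agree on $\M_a$ for $t\ge0$, and they map $\M_a$ into itself.

Let $\chi_\lambda$ be the restriction of $\varphi_{\lambda h+k}-\varphi_{\lambda h}$ to $\M_a$. It is real analytic in $\lambda$, it vanishes at $1$, and it is invariant under $\sigma_t^{\lambda h}$ for $t\ge0$. Suppose that it is not identically zero, and let $\chi$ be its first nonzero Taylor coefficient at $\lambda=0$. Then $\chi$ is a normal functional with $\chi(1)=0$ and $\chi\circ\sigma_t=\chi$ for $t\ge0$. By \eqref{eq:mix}, $\chi(y)=\w(y)\chi(1)=0$ for all $y$, a contradiction. So $\chi_\lambda=0$ for all $\lambda$.

By (A3), the derivative of $F_b(\lambda h+k)-F_b(\lambda h)$ is $\chi_\lambda(h)=0$. Comparing $\lambda=0$ with $\lambda=1$ gives the second assertion.
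\qed

\subsection{The energy inequality}

\begin{prop}\label{prop:one}
If $h\in\B((a,b))$ is self-adjoint, then $h\le 2\pi(b-a)P+F_b(h)$.
\end{prop}

\pf
Put $A_1=e^{\log\Delta_b+h}$ and $A_2=e^{F_b(h)}\Delta_a$. By Lemma \ref{lem:add}, $\varphi_h=\w$ on $\M_a$. So for $y\in\M_a$, (A2) gives
$$
  \|A_1^{1/2}y\Om\|^2=\|y^*\Phi_h\|^2=e^{F_b(h)}\|y^*\Om\|^2=\|A_2^{1/2}y\Om\|^2 .
$$
Since $\M_a\Om$ is a core for $A_2^{1/2}$, we have $A_1\le A_2$. Hence $(A_2+t)^{-1}\le(A_1+t)^{-1}$ for $t>0$. Integration over $t$ gives $\la\psi,\log A_1\,\psi\ra\le\la\psi,\log A_2\,\psi\ra$ for all $\psi$ in the domains of both logarithms. For smooth $\psi$ this is the assertion, by \eqref{eq:borchers}. The smooth vectors form a core for $P$.
\qed

\begin{lem}\label{lem:cool}
If $h\in\B((b-\ell,b))$ is self-adjoint and $\lambda\ge0$, then
$$
  F_{b+2\ell\lambda}(\lambda h)\le\lambda F_b(h).
$$
\end{lem}

\pf
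We may take $b=0$. Let $k\in\M_0$ be self-adjoint and smooth in norm under translations. Put $\dot k=i[P,k]\in\M_0$ and $\Phi=\Phi_k/\|\Phi_k\|$. We first show that
\begin{equation}\label{eq:virial}
  \pi\la\Phi,P\Phi\ra=\varphi_k(\dot k).
\end{equation}
Put $P_\eps=P(1+\eps P)^{-1}$. By \eqref{eq:borchers}, $P_\eps$ commutes with $J_0$, preserves the domain of $\log\Delta_0$, and satisfies $i[\log\Delta_0,P_\eps]=2\pi P(1+\eps P)^{-2}$. By (A1), the commutator of $P_\eps$ with $\log\Delta_0+k-J_0kJ_0$ has expectation zero in $\Phi$. Since $J_0\Phi=\Phi$, this reads
$$
  2\pi\la\Phi,P(1+\eps P)^{-2}\Phi\ra=2\la\Phi,i[P_\eps,k]\Phi\ra
  =2\la\Phi,(1+\eps P)^{-1}\dot k(1+\eps P)^{-1}\Phi\ra .
$$
Monotone convergence as $\eps\to0$ gives \eqref{eq:virial}.

Let $\tilde h$ be an average of the operators $\tau_{-s}(h)$, $s\ge0$, against a smooth compactly supported probability density. Translations commute with $P$. So Proposition \ref{prop:one} gives $\tau_s(\tilde h)\le2\pi\ell P+F_0(h)$ for all $s$. Put $k=k_\lambda=\lambda\tau_{-2\ell\lambda}(\tilde h)$. By (A3) and \eqref{eq:virial},
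$$
  \frac{d}{d\lambda}F_0(k_\lambda)=\varphi_k(\tau_{-2\ell\lambda}(\tilde h))-2\ell\varphi_k(\dot k)
  =\la\Phi,(\tau_{-2\ell\lambda}(\tilde h)-2\pi\ell P)\Phi\ra\le F_0(h).
$$
Therefore $F_{2\ell\lambda}(\lambda\tilde h)=F_0(k_\lambda)\le\lambda F_0(h)$. Now let $\tilde h$ tend to $h$ and use the lower semicontinuity in (A4).
\qed

\medskip
Adding Proposition \ref{prop:one} over $m$ intervals would give a coefficient of $P$ proportional to $m$. The two lemmas remove this factor.

\begin{thm}\label{thm:energy}
Let $(a_j,b_j)$, $1\le j\le m$, be disjoint intervals of length at most $\ell$, and let $h_j\in\B((a_j,b_j))$ be self-adjoint. Then
$$
  \sum_j h_j\le4\pi\ell P+\sum_j\log\w(e^{h_j}).
$$
\end{thm}

\pf
Let $(a,b)$ contain all the intervals. Put $h=\sum_jh_j$ and $b'=b+2\ell\lambda$, where $\lambda>0$. By Lemma \ref{lem:add}, (A4) and Lemma \ref{lem:cool},
$$
  F_{b'}(\lambda h)=\sum_jF_{b'}(\lambda h_j)\le\sum_jF_{b_j+2\ell\lambda}(\lambda h_j)
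  \le\lambda\sum_j\log\w(e^{h_j}).
$$
Proposition \ref{prop:one} now gives $\lambda h\le2\pi(b-a+2\ell\lambda)P+\lambda\sum_j\log\w(e^{h_j})$. Divide by $\lambda$ and let $\lambda\to\infty$.
\qed

\subsection{Vectors of low weight}

The Reeh--Schlieder theorem says that every nonzero vector is detected by some local operator. We need the following uniform version.

\begin{prop}\label{prop:rs}
Put $C_0=25e^{6\pi}$. For $k\ge1$ and $\xi\in\Hi_k$,
$$
  \|\xi\|\le C_0^k\,\sup\{|\la\xi,\Theta x\ra| : x\in\M,\ \|x\|\le1\}.
$$
\end{prop}

\pf
Assume $\|\xi\|=1$, and denote the supremum by $S$. Apply Proposition \ref{prop:one} to the interval $(-1,1)$ and rotate by $\pi$. Since $L_{\pm1}$ have expectation zero in $\xi$, we get $\la\xi,h\xi\ra\le4\pi k+\log\w(e^h)$ for every self-adjoint $h\in\B(-I_{\pi/2})=\M'$. By Jensen's inequality, $\la\xi,e^{-h}\xi\ra\,\w(e^h)\ge e^{-4\pi k}$. So \eqref{eq:alberti} provides $x\in\M$ with $\|x\|\le1$ and $|\la\xi,x\Om\ra|\ge e^{-2\pi k}$.

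In a unitary positive energy representation of $\mathfrak{sl}_2$, the norms of $L_{-1}$ and $L_1$ on $\Hi_m$ are at most $\sqrt{m(m+1)}$ and $\sqrt{m(m-1)}$. Thus $L_1+L_{-1}$ has norm at most $2m$ on $\oplus_{j\le m}\Hi_j$, and
$$
  \|\Delta^{-1/8}\xi\|\le\sum_{p\ge0}\frac{(\pi/4)^p}{p!}\,k(k+1)\cdots(k+p-1)=(1-\pi/4)^{-k}\le5^k .
$$
It follows that $\la\xi,\Delta^zx\Om\ra$ extends to a bounded continuous function on the strip $-1/8\le\mathrm{Re}\,z\le1/4$, holomorphic inside. It is bounded by $5^k$ on the left edge. It is bounded by $S$ on the right edge, because $\Delta^{1/4+it}x\Om=\Theta(\Delta^{it}x\Delta^{-it})$. The three lines theorem at $z=0$ gives $e^{-2\pi k}\le5^{2k/3}S^{1/3}$.
\qed

\section{The vacuum on two antipodal arcs}

From now on $\A$ is a conformal net of central charge $c$ on $\Hi$, and $\B=\A\otimes\A$. We mark the vacuum state and the other data of $\B$ by a superscript $(2)$ when confusion is possible. We will compare the vacuum state of $\A$ on two antipodal arcs with the product state.

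Put $R=e^{i\pi L_0}$. By the split property there is a normal homomorphism
$$
  \iota:\B(I_1)\to B(\Hi),\qquad \iota(x\otimes y)=x\,RyR^* .
$$
It intertwines the rotations, as long as the supports remain in $I_1$. Set $\mu=\w\circ\iota$. This is a normal state of $\B(I_1)$, and it is invariant under such rotations.

\subsection{Transfer of the energy inequality}

\begin{prop}\label{prop:transfer}
Let $h_1,\dots,h_m$ be self-adjoint elements of $\B$, localized in disjoint subarcs of $I_{1/2}$ of angular length at most $\ell$. Then, on $\Hi$,
$$
  \iota\Big(\sum_jh_j\Big)\le8\pi\ell L_0+C_1\ell c+\sum_j\log\w^{(2)}(e^{h_j}).
$$
\end{prop}

\pf
Put $h=\sum_j h_j$ and $F=\sum_j\log\w^{(2)}(e^{h_j})$. For $\eps\ge0$ put $f_\eps=\eps+1+\cos\theta$. As intervals of $\R$, the arcs have length at most $\ell$. So Theorem \ref{thm:energy} gives
\begin{equation}\label{eq:global}
  h\le4\pi\ell\,T^{(2)}(f_\eps)+F .
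\end{equation}
The spectrum of $T^{(2)}(f_\eps)$ has minimum $0$.

We replace $f_\eps$ by a function supported in $I_1$. Fix once and for all a smooth function $0\le\chi\le1$ which is supported in $I_1$ and equals $1$ on $I_{1/2}$. For $\eps>0$ put $g=\chi f_\eps+t(1-\chi)$. By the intermediate value theorem we can choose $t>0$ so that
$$
  \int_0^{2\pi}\frac{d\theta}{g}=\int_0^{2\pi}\frac{d\theta}{f_\eps}.
$$
The right side tends to infinity as $\eps\to0$, while $g\ge\min(1,t)$. Hence $t\to0$, and $g$ tends to $f:=\chi f_0$ in $C^\infty$.

The equation $\int_0^{\gamma(\theta)}1/g=\int_0^\theta 1/f_\eps$ defines a diffeomorphism $\gamma$ of $S^1$. It is the identity on $I_{1/2}$ and satisfies $\gamma_*f_\eps=g$. Conjugation by $U^{(2)}(\gamma)$ therefore fixes $h$ and sends $T^{(2)}(f_\eps)$ to $T^{(2)}(g)+\beta$ for a scalar $\beta$. This operator has spectral minimum $0$, and $\B$ has central charge $2c$. So \eqref{eq:qei} gives $\beta\le\frac c6\|g''\|_\infty$. Conjugating \eqref{eq:global} and letting $\eps\to0$, we obtain
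$$
  4\pi\ell\big(T^{(2)}(f)+\tfrac c6\|f''\|_\infty\big)+F-h\ge0
$$
on smooth vectors.

The left side is a self-adjoint operator affiliated with $\B(I_1)$, and the smooth vectors are a core for it. So it is positive, and it remains positive under the normal homomorphism $\iota$. On smooth vectors we have $\iota(T^{(2)}(f))=T(f+f_\pi)$, where $f_\pi(\theta)=f(\theta-\pi)$. Finally $0\le f+f_\pi\le2$, so \eqref{eq:qei} gives $T(f+f_\pi)\le2L_0+\frac c{12}\|f''\|_\infty$. The assertion follows with $C_1=\pi\|f''\|_\infty$.
\qed

\subsection{Replication of events}

Fix $0<\delta\le1/12$. We call real numbers $s_1,\dots,s_m$ \emph{separated} if their mutual distances modulo $\pi$ are at least $8\delta$.

\begin{lem}\label{lem:rep}
Let $X\in\A(I_{2\delta})\vee\A(-I_{2\delta})$ satisfy $0\le X\le1$ and $p=\w(X)>0$. For every integer $1\le m\le1+\pi/(64\delta)$ there are separated numbers $s_1,\dots,s_m$ with
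$$
  \w\big(\alpha_{s_1}(X)\cdots\alpha_{s_m}(X)\big)\ge p^{2m}.
$$
\end{lem}

\pf
The operators $\alpha_s(X)$ and $\alpha_{s'}(X)$ commute if the distance of $s$ and $s'$ modulo $\pi$ is at least $4\delta$. Let $p_m$ be the maximum of the displayed expectation over all separated $m$-tuples, and put $p_0=1$. Then $p_1=p$, and the sequence $(p_m)$ is nonincreasing.

Let $1\le m\le\pi/(64\delta)$, and suppose that $p_m>0$. Choose $Y=\prod_j\alpha_{s_j}(X)$ with $\w(Y)=p_m$. The function
$$
  G(z)=\la X\Om,z^{L_0}Y\Om\ra
$$
is holomorphic in the unit disc and continuous on its closure. It satisfies $G(0)=p\,p_m$ and $G(e^{-is})=\w(\alpha_s(X)Y)$.

If $s,s_1,\dots,s_m$ are separated, then $|G(e^{-is})|\le p_{m+1}$. The remaining values of $s$ form a proportion at most $16m\delta/\pi\le1/4$ of the circle. For any $s$, the operator $\alpha_s(X)$ commutes with all factors of $Y$ except possibly one, say $\alpha_{s_j}(X)$. Let $Y'$ be the product of the other factors. Then
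$$
  |G(e^{-is})|=|\la Y'^{1/2}\Om,\alpha_s(X)\alpha_{s_j}(X)Y'^{1/2}\Om\ra|\le\w(Y')\le p_{m-1}.
$$
Since $\log|G|$ is subharmonic and $p_{m+1}\le p_{m-1}$, we conclude that
$$
  p\,p_m\le p_{m+1}^{3/4}\,p_{m-1}^{1/4}.
$$
In particular $p_{m+1}>0$. For $u_m=\log(p_m/p_{m+1})$ the inequality reads $\frac34u_m\le\log\frac1p+\frac14u_{m-1}$. As $u_0=\log\frac1p$, induction gives $u_m\le2\log\frac1p$. Summing these bounds proves the lemma.
\qed

\subsection{Comparison with the product state}

The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:rare}
There is an absolute constant $0<\kappa\le1$ such that, for $0<\delta\le1/12$ and $X_0\in\B(I_\delta)$ with $0\le X_0\le1$,
$$
  \mu(X_0)\le e^{1+c\delta^2}\,\w^{(2)}(X_0)^\kappa .
$$
\end{prop}

\pf
Put $p=\mu(X_0)$ and $\eps=\w^{(2)}(X_0)$. We may assume $p>0$. Then $\eps>0$, since $\w^{(2)}$ is faithful. Set
$$
  X=\frac1{2\delta}\int_{-\delta}^{\delta}\alpha_s(X_0)\,ds\in\B(I_{2\delta}),\qquad
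  \bar X=\frac1{4\delta}\int_{-2\delta}^{2\delta}\alpha_s(X_0)\,ds\in\B(I_{3\delta}).
$$
Then $\mu(X)=p$ and $\w^{(2)}(\bar X)=\eps$. Moreover $\alpha_s(X)^2\le\alpha_s(X)\le2\bar X$ for $|s|\le\delta$.

\smallskip
\emph{Step 1: many copies of the event.}
Apply Lemma \ref{lem:rep} to $\iota(X)$, with $m_0=\lfloor1+\pi/(64\delta)\rfloor$ factors. The circle is covered by $13$ arcs of length $1/2$, and one of them contains $m\ge m_0/13$ of the points $s_j$. Discarding the other factors does not decrease the expectation. After a common rotation we thus have separated numbers $s_1,\dots,s_m\in[-1/4,1/4]$ such that
$$
  m\ge\frac1{300\delta},\qquad \mu(Y)\ge p^{26m},\qquad\text{where } Y=\prod_{j=1}^m\alpha_{s_j}(X).
$$
The rotates of $I_{3\delta}$ by the angles $s_j$ are disjoint subarcs of $I_{1/2}$. Let $N=\lceil m+26m\log(1/p)\rceil$, so that $\mu(Y)\ge e^{-N}$.

\smallskip
\emph{Step 2: a vector of controlled energy.}
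Let $\nu$ be the $N$-fold convolution power of the uniform probability measure on $[-\delta/N,\delta/N]$. Put
$$
  \eta=\int\iota(\alpha_s(Y))\Om\,d\nu(s)=g(L_0)\iota(Y)\Om,\qquad
  g(E)=\Big(\frac{\sin(\delta E/N)}{\delta E/N}\Big)^N .
$$
Then $\|\eta\|\ge\la\Om,\eta\ra=\mu(Y)\ge e^{-N}$ and $\|L_0^N\eta\|\le(N/\delta)^N$. For the unit vector $\psi=\eta/\|\eta\|$ it follows that
\begin{equation}\label{eq:en}
  \la\psi,L_0\psi\ra\le\|L_0^N\psi\|^{1/N}\le eN/\delta .
\end{equation}

\emph{Step 3: two estimates of one expectation.}
Put $h_j=\log(1+\alpha_{s_j}(\bar X)/\eps)$ and $h=\sum_jh_j$. Then $\w^{(2)}(e^{h_j})=2$. For $|s|\le\delta$ we have
$$
  \|e^{-h_j/2}\alpha_{s_j+s}(X)\|^2\le2\|\bar X(1+\bar X/\eps)^{-1}\|\le2\eps .
$$
Operators with different indices $j$ commute, so $\|e^{-\iota(h)/2}\eta\|^2\le(2\eps)^m$. By Jensen's inequality,
$$
  \la\psi,\iota(h)\psi\ra\ge-\log\la\psi,e^{-\iota(h)}\psi\ra\ge m\log\frac1{2\eps}-2N .
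$$
On the other hand, Proposition \ref{prop:transfer} with $\ell=6\delta$ and \eqref{eq:en} give
$$
  \la\psi,\iota(h)\psi\ra\le48\pi eN+6C_1\delta c+m\log2 .
$$
Combine these two bounds and divide by $m$. Since $N/m\le2+26\log(1/p)$ and $1/m\le300\delta$, we obtain
$$
  \log\frac1\eps\le C_2\Big(1+\log\frac1p+c\delta^2\Big)
$$
with an absolute constant $C_2\ge1$. This is the assertion, with $\kappa=1/C_2$.
\qed

\section{Dimensions of the weight spaces}

We convert Proposition \ref{prop:rare} into a bound on Taylor coefficients, and then identify these coefficients.

\subsection{An analytic continuation}

In this subsection $\M$, $\w$, $\Om$, $\Delta$, $\Theta$ and $L_0$ refer to the net $\B$, and $\kappa$ is the constant of Proposition \ref{prop:rare}.

\begin{lem}\label{lem:cont}
There are absolute constants $r_0<1$ and $C_3$ with the following property. Let $A\ge1$, and let $\varphi$ be a normal state of $\M$ such that $\varphi(X)\le A\,\w(X)^\kappa$ whenever $0\le X\le1$. Then for every $x\in\M$ with $\|x\|\le1$, the function $r\mapsto\varphi(\gamma_r(x))$ on $(0,r_0)$ extends holomorphically to the disc $|z|<r_0$, and the extension is bounded by $C_3A$.
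\end{lem}

\pf
Let $j\ge0$ be an integer. Let $\nu$ be the positive part of $\varphi-e^j\w$, and let $X$ be its support projection. Then $\|\nu\|=\varphi(X)-e^j\w(X)$. In particular $\w(X)\le e^{-j}$, and so $\|\nu\|\le Ae^{-\kappa j}$.

As $\M$ is in standard form, $\varphi$ and $\nu$ are given by vectors $\xi$ and $\xi_\nu$. Since $\varphi\le e^j\w+\nu$, the map $e^{j/2}y\Om\oplus y\xi_\nu\mapsto y\xi$ $(y\in\M)$ is a contraction which intertwines $\M$. Extend it by zero on the orthogonal complement of its domain. Its two components are contractions in $\M'$. Hence
$$
  \xi=S_j\Om+\zeta_j,\qquad S_j\in\M',\quad\|S_j\|^2\le e^j,\quad\|\zeta_j\|^2\le Ae^{-\kappa j}.
$$
Define
$$
  g_j(z)=\la\Delta^{-1/4}S_j^*S_j\Om,\,z^{L_0}\Theta x\ra .
$$
This function is holomorphic in the unit disc, continuous on its closure, and bounded by $e^j$. By \eqref{eq:bdl}, $g_j(r)=\la S_j\Om,\gamma_r(x)S_j\Om\ra$ for $0<r\le1$. Therefore
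\begin{equation}\label{eq:approx}
  |g_j(r)-\varphi(\gamma_r(x))|\le2\|\zeta_j\|+\|\zeta_j\|^2\le3Ae^{-\kappa j/2}.
\end{equation}
So $|g_{j+1}-g_j|$ is at most $6Ae^{-\kappa j/2}$ on $[0,1]$, and at most $6Ae^j$ on the unit circle.

The harmonic measure of the unit circle in the disc slit along $[0,1]$ tends to $0$ at the origin. Choose $r_0$ so that it is at most $\kappa/6$ for $|z|\le r_0$. The two constants theorem then gives
$$
  |g_{j+1}(z)-g_j(z)|\le6Ae^{-\kappa j/4}\qquad(|z|\le r_0).
$$
Thus $g_j$ converges uniformly on this disc, and the limit is bounded by $1+6A/(1-e^{-\kappa/4})$. By \eqref{eq:approx}, the limit is the required extension.
\qed

\subsection{The main theorem}

\begin{thm}\label{thm:main}
There is an absolute constant $K\ge1$ such that every conformal net of central charge $c$ satisfies
$$
  \dim\Hi_n\le\Big(K\Big(1+\frac cn\Big)\Big)^{2n}\qquad(n\ge1).
$$
The same bound holds for $\dim V_n$ if $V$ is a strongly local unitary VOA of central charge $c$, in particular if $V$ is unitary and strongly rational.
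\end{thm}

\pf
Let $\M$, $\Delta$, $J$ and $\Theta$ now refer to $\A$. Choose an orthonormal basis $(e_i)$ of $\Hi_n$, and put
$$
  v_n=\sum_ie_i\otimes Je_i .
$$
This vector has weight $2n$ for $\B$, and $\|v_n\|^2=\dim\Hi_n$.

Let $x,y\in\M$ and put $y'=RyR^*\in\M'$. We have $R\Delta R^*=\Delta^{-1}$ and $\Delta^{-1/4}y'^*\Om=J\Delta^{-1/4}y'\Om$. Hence
$$
  \w(xy')=\la\Delta^{-1/4}y'^*\Om,\Delta^{1/4}x\Om\ra=\la JR\,\Theta y,\Theta x\ra .
$$
Replace $x$ and $y$ by $\gamma_r(x)$ and $\gamma_r(y)$, and use \eqref{eq:bdl}. For $X$ in the algebraic tensor product $\M\odot\M$ and $0<r\le\tan\frac12$, we obtain the absolutely convergent series
\begin{equation}\label{eq:taylor}
  \mu(\gamma_r(X))=\sum_{n\ge0}(-1)^nr^{2n}\la v_n,\Theta^{(2)}X\ra .
\end{equation}

Fix $n\ge1$ and put
$$
  \delta=\frac1{12}\sqrt{\frac n{n+c}},\qquad\rho=\tan\frac\delta2\ge\frac\delta2 .
$$
The map $\gamma_\rho$ sends $\M\bar\otimes\M$ onto $\B(I_\delta)$ and preserves $\w^{(2)}$. Since $c\delta^2\le n$, Proposition \ref{prop:rare} shows that $\varphi=\mu\circ\gamma_\rho$ satisfies the hypothesis of Lemma \ref{lem:cont} with $A=e^{1+n}$. By \eqref{eq:taylor} and Cauchy's estimate,
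$$
  \rho^{2n}|\la v_n,\Theta^{(2)}X\ra|\le C_3e^{1+n}r_0^{-2n}
$$
for all $X$ in the unit ball of $\M\odot\M$. By Kaplansky's density theorem, the same holds on the unit ball of $\M\bar\otimes\M$. Proposition \ref{prop:rs}, applied to $\B$ with $k=2n$, now gives
$$
  \dim\Hi_n=\|v_n\|^2\le C_3^2e^{2+2n}\Big(\frac{C_0}{\rho r_0}\Big)^{4n}
  \le C_3^2e^{2+2n}\Big(\frac{24C_0}{r_0}\Big)^{4n}\Big(1+\frac cn\Big)^{2n}.
$$
This proves the bound for nets. The assertion for VOAs follows from Section 2.1.
\qed

\begin{rem}
For VOAs the spaces $\Hi_n=V_n$ are finite dimensional by definition, so \cite{HT} is not needed. We use \cite{OA} only for the statements about strongly rational VOAs. Strong locality is conjectured for all unitary VOAs \cite[Conjecture 8.18]{CKLW}; see \cite{SL} for recent work, on which we do not rely.
\end{rem}

\section{Code VOAs, characters and Ising vectors}

We show that Theorem \ref{thm:main} is optimal, and we apply it to characters and to Griess algebras. Throughout this section $V\ne\C\Om$, so that $c\ge1/2$.

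\subsection{Optimality}

Let $D\subset\Z_2^{2c}$ be an even linear code, where $c\ge2$ is an integer. The code VOA $V_D$ has central charge $c$, and the codewords of weight $2n$ give linearly independent vectors of weight $n$ \cite{M,LSY}. If $D$ consists of all even words, then $V_D$ is the VOA of the root lattice of type $D_c$. It is unitary and strongly rational, and
$$
  \dim(V_D)_n\ge\binom{2c}{2n}\ge\Big(\frac cn\Big)^{2n}\qquad(1\le n\le c).
$$
In this range, therefore, only the value of $K$ in Theorem \ref{thm:main} can be improved.

\subsection{Characters}

For weights larger than $c$ we supplement Theorem \ref{thm:main} with an elementary estimate. Let $Q_n$ be the space of quasi-primary vectors of weight $n$.

\begin{lem}\label{lem:growth}
If $V$ is unitary and strongly rational, then $\dim Q_n\le\exp(2\pi\sqrt{cn/3})$.
\end{lem}

\pf
Let $n\ge1$, and fix distinct nonzero numbers $z_1,\dots,z_m$. Define a linear map $\Gamma_k:Q_n^{\otimes m}\to V_k$ as follows. It sends $a^1\otimes\cdots\otimes a^m$ to the weight $k$ component of $Y(a^1,z_1)\cdots Y(a^m,z_m)\Om$, evaluated as a rational function. We claim that the maps $\Gamma_k$ with $k\le2nm^2$ have no common kernel.

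For $b^1,\dots,b^m\in Q_n$, consider the rational function
$$
  G(t)=\la\Om,Y(b^1,tz_1)\cdots Y(b^m,tz_m)\,Y(a^1,z_1)\cdots Y(a^m,z_m)\Om\ra .
$$
We extend it linearly to arbitrary $\xi\in Q_n^{\otimes m}$ in place of $a^1\otimes\cdots\otimes a^m$. Its poles at the points $z_j/z_i$ have total order at most $2nm^2$, and its pole at $0$ has order at most $nm$. In its expansion at infinity, only the powers $t^{-nm-k}$ with $k\ge0$ occur, and the coefficient of $t^{-nm-k}$ depends linearly on $\Gamma_k\xi$. If $\xi$ is in the common kernel, then $G$ has more zeros than poles, and so $G=0$. The coefficient of $(t-1)^{-2nm}$ in $G$ is a nonzero multiple of the pairing of $\xi$ with $b^1\otimes\cdots\otimes b^m$ under the invariant bilinear form. This form is nondegenerate on $Q_n$. Hence $\xi=0$, and the claim follows. Thus
$$
  (\dim Q_n)^m\le\sum_{k\le2nm^2}\dim V_k .
$$

The simple $V$-modules are unitarizable, so their weights are nonnegative. By Zhu's theorem \cite{Z}, $\tr_V\, e^{-\beta L_0}=O(e^{\pi^2c/(6\beta)})$ as $\beta\to0$. Consequently $\sum_{k\le N}\dim V_k=O(e^{2\pi\sqrt{cN/6}})$. Take $N=2nm^2$, extract the $m$-th root and let $m\to\infty$.
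\qed

\begin{thm}\label{thm:char}
There is an absolute constant $K'$ such that every unitary strongly rational VOA of central charge $c$ satisfies
$$
  \tr_V\,q^{L_0}\le\prod_{j\ge1}(1+q^{j-1/2})^{K'c}\qquad(0<q<1).
$$
\end{thm}

\pf
Denote the left side by $Z$. We have $\sum_j\log(1+q^{j-1/2})\ge\sqrt q/(2(1-q))$. So it suffices to show that $\log Z\le Cc\sqrt q/(1-q)$.

Suppose first that $\sqrt q\le1/(4K)$. By Theorem \ref{thm:main},
$$
  \dim V_n\le(2K)^{2n}\Big(1+\frac{(2c)^{2n}}{(2n)!}\Big).
$$
Hence
$$
  Z\le\cosh(4Kc\sqrt q)+8K^2q\le e^{4Kc\sqrt q}\,(1+2K\sqrt q),
$$
and $\log Z\le8Kc\sqrt q$.

Suppose next that $\sqrt q>1/(4K)$, and write $q=e^{-\beta}$. We have $2\pi\sqrt{cn/3}\le\beta n/2+2\pi^2c/(3\beta)$. Since $V$ is spanned by the $L_{-1}$-descendants of its quasi-primary vectors, Lemma \ref{lem:growth} gives
$$
  Z\le\frac{e^{2\pi^2c/(3\beta)}}{(1-q)(1-\sqrt q)} .
$$
As $\beta\ge1-q$, we obtain $\log Z\le(3+7c)/(1-q)\le52Kc\sqrt q/(1-q)$.
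\qed

\subsection{Griess algebras and Ising vectors}

Recall that an \emph{Ising vector} is a conformal vector which generates the simple Virasoro VOA of central charge $1/2$. We call it \emph{real} if it is fixed by the antilinear involution of the unitary structure.

\begin{cor}\label{cor:ising}
Let $V$ be a strongly local unitary VOA of central charge $c$ with $V_1=0$. Then its Griess algebra $V_2$ has dimension at most $Cc^4$, and $V$ has at most $Cc^{28}$ real Ising vectors.
\end{cor}

\pf
The first assertion is the case $n=2$ of Theorem \ref{thm:main}. By Sakuma's theorem \cite{S}, distinct real Ising vectors $e,f$ satisfy
$$
  2^{10}\la e,f\ra\in\Sigma=\{0,4,5,6,8,13,32\},
$$
whereas $2^{10}\la e,e\ra=256$. The polynomial $\prod_{s\in\Sigma}(2^{10}\la e,\cdot\,\ra-s)$ on $V_2$ is thus nonzero at $e$ and vanishes at every other real Ising vector. These polynomials are linearly independent and have degree $7$. So their number is at most $\binom{\dim V_2+7}{7}$.
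\qed

\begin{rem}
Two sharper questions remain open. First, one may ask whether Theorem \ref{thm:char} holds with $K'=2$, which is the value for $2c$ free fermions. Our method does not give this constant. Second, the optimal example of Section 6.1 has $V_1\ne0$. If $D$ is the extended Hamming code of length $2c$, then $(V_D)_1=0$ and $\dim(V_D)_2\ge\frac14\binom{2c}{3}$. The largest possible order of growth of a Griess algebra therefore lies between $c^3$ and $c^4$, and we do not know its exact value.
\end{rem}

\end{document}
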